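\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Singularities and a local limit theorem for self-normalized sums\\
under stable attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the regularity of all non-Gaussian limit densities of Student's
statistic. For stable index $\alpha<2$, the density is real-analytic off the
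points $\pm\sqrt k$, $k\ge1$. On each side on which the stable law has jumps,
all these points are singular, with exponent $k\alpha+(k-3)/2$ and an explicit
amplitude. In the two-sided case the limit is therefore never unimodal, and it
has four poles if $\alpha\le1/4$. We also prove a local limit theorem away
from the poles. The description of the singularities extends to normalization
by $\ell^p$ norms and to power sums of two-parameter Poisson--Dirichlet
weights, where it gives the exact form of the Derrida--Flyvbjerg
singularities.
\end{abstract}

\noindent\emph{MSC:} Primary 60F05; secondary 60E07, 60G57, 62E20.\\
\emph{Keywords:} self-normalized sums, stable laws, local limit theorem,
singular expansion, Poisson--Dirichlet distribution.

\tableofcontents

\section{Introduction and main results}

Let $X_1,X_2,\dots$ be i.i.d.\ real random variables. For a fixed $p>1$, put
\[
S_n=\sum_{j=1}^nX_j,\qquad
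V_n=\Big(\sum_{j=1}^n|X_j|^p\Big)^{1/p},\qquad
T_n=S_n/V_n\quad(0/0=0).
\]
For $p=2$, the limit laws of $T_n$ are those of Student's statistic, and they
are all known. Logan, Mallows, Rice and Shepp \cite{LMRS} found the limits
that arise in stable domains of attraction. Gin\'e, G\"otze and Mason
\cite{GGM} characterized convergence to the normal law. Chistyakov and G\"otze
\cite{CG} proved the general converse: if $X_1$ is non-degenerate and $T_n$
has a limit law that is not carried by $\{\pm1\}$, then, for some $a_n>0$,
\begin{equation}\label{attr}
S_n/a_n\text{ converges in law to a non-degenerate strictly
$\alpha$-stable variable }S.
\end{equation}
If $\alpha=2$, the limit of $T_n$ is standard normal.

Much less is known about the shape of the limit when $\alpha<2$. The integral
formulas and graphs in \cite{LMRS} show irregular densities, with peaks at
$\pm1$ as the most visible feature. The resulting bimodality of $t$-ratios is
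studied in \cite{FHP}. For positive summands the same question arises in
statistical physics. Using recursions and simulation, Derrida and Flyvbjerg
\cite{DF} argued that the density of the sum of squared weights in spin
glasses, random maps and randomly broken intervals is singular at
$1,1/2,1/3,\dots$. Normalization by the maximum leads to a simpler transform,
and that case is classical \cite{Dar,Lam}.

To our knowledge, the singular set of the densities of \cite{LMRS} and the
behaviour on it have not been determined, and no local limit theorem with
these limits is available. This article provides both.

From now on $0<\alpha<2$, $p>\max(1,\alpha)$ and $q=p/(p-1)$. With
$\rho=\P(S>0)$, we choose the scale so that
$\E e^{itS}=\exp(-t^\alpha e^{-i\pi\alpha(\rho-1/2)})$ for $t>0$. The L\'evy
measure $\nu$ of $S$ then has density $c_\pm|x|^{-1-\alpha}$ on $\pm x>0$,
where
\[
c_+=\frac{\Gamma(1+\alpha)}\pi\sin(\pi\alpha\rho),\qquad
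c_-=\frac{\Gamma(1+\alpha)}\pi\sin(\pi\alpha(1-\rho)).
\]
Regard $S$ as the value at time one of a L\'evy process, and let $V$ be the
$\ell^p$ norm of its jumps up to that time. Under \eqref{attr}, $T_n$
converges in law to
\[
T=S/V
\]
by the classical limit theorem for triangular arrays; see also
\cite{LMRS,LWZ}.

We describe singularities by the model functions
\[
\Theta_s(t)=\begin{cases}
\Gamma(-s)\,t^s,& s>-1,\ s\notin\N_0,\\
(-1)^{s+1}\,t^s\log t\,/s!,& s\in\N_0,
\end{cases}\qquad -\pi\le\arg t\le0,
\]
and the exponent set $\Lambda=\{j+j'(p-1):j,j'\in\N_0\}$. Let $\gamma>-1$,
$a>0$ and $\omega\in\R$. A real function $h$ on a punctured neighbourhood of
$0$ is \emph{of type} $(\gamma,a,\omega)$ if there are complex numbers
$d_\lambda$, $\lambda\in\Lambda$, with $d_0=ae^{i\pi\omega}$, such that for
every $m\in\N_0$ the function
\begin{equation}\label{type}
h(t)-\frac1\pi\Im\sum_{\lambda\in\Lambda,\ \gamma+\lambda\le m}
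d_\lambda\Theta_{\gamma+\lambda}(t)
\end{equation}
extends to a $C^m$ function near $0$. In that case $h(t)$ equals, up to a
polynomial and an error $o(|t|^\gamma)$,
\begin{equation}\label{lead}
\begin{cases}
\dfrac{a\,\Gamma(-\gamma)}\pi\,|t|^\gamma
\big(\sin(\pi\omega)\1_{t>0}+\sin(\pi(\omega-\gamma))\1_{t<0}\big),
&\gamma\notin\N_0,\\[2ex]
\dfrac{a\,(-1)^{\gamma+1}}{\pi\,\gamma!}\,t^\gamma
\big(\sin(\pi\omega)\log|t|-\pi\cos(\pi\omega)\1_{t<0}\big),
&\gamma\in\N_0.
\end{cases}
\end{equation}
In neither line can both trigonometric coefficients vanish, so $\gamma$ is the
exact order of the singularity. Finally, set
\begin{equation}\label{gk}
x_k=k^{1/q},\qquad
g_k=\Big(\frac{2\pi}{p-1}\Big)^{(k-1)/2}k^{(k\alpha+(k-1)/2)/p-1/2},
\qquad k\ge1.
\end{equation}

\begin{theorem}\label{t.main}
The variable $T$ has a density $f$, which is real-analytic on
$\R\setminus\{\pm x_k:k\ge1\}$. If $c_+=0$, then $f$ is real-analytic on
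$(-1,\infty)$. If $c_+>0$, then for every $k\ge1$ the function
$t\mapsto f(x_k+t)$ is of type
\[
\Big(k\alpha+\frac{k-3}2,\ \ \frac{c_+^k\,g_k}\alpha,\ \ k\alpha\rho\Big).
\]
The same statements hold for $x\mapsto f(-x)$, with $(c_-,1-\rho)$ in place of
$(c_+,\rho)$.
\end{theorem}

For example, for Student's statistic and Cauchy data, the leading singular
terms at $1$ and $\sqrt2$ are $-\pi^{-2}\log|x-1|$ and
$-2^{13/4}(3\pi^2)^{-1}(\sqrt2-x)_+^{3/2}$.

\begin{corollary}\label{c.shape}
\begin{enumerate}
\item[(i)] Let $c_+>0$. Then $f$ is unbounded near $1$ if and only if
$\alpha\le1$, and near $x_2$ if and only if $\alpha\le1/4$. Apart from these
poles, $f$ is continuous on $[0,\infty)$.
\item[(ii)] If $c_+c_->0$, then $T$ is not unimodal. Under \eqref{attr},
neither is $T_n$ for all sufficiently large $n$.
\item[(iii)] The standard normal law is the only limit law of Student's
statistic for an i.i.d.\ sequence that has a locally Lipschitz density.
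\end{enumerate}
\end{corollary}

The point $x_k$ is the value of $T$ when $k$ equal jumps dominate all others.
This explains the location of the singularities, but it yields neither
analyticity elsewhere nor the absence of cancellation. The difficulty is that
the transform of $T$ has a denominator with complex zeros in exactly the
direction needed to approach the real axis. We split this denominator into an
algebraic and an exponential part and expand in their ratio. Each term can
then be continued separately, and the $k$-th term is singular only at $x_k$.
Such splittings are standard in the asymptotic theory of special functions
\cite{Olv}.

Our next result concerns finite samples. Let $\Pi_\alpha$ be $\emptyset$ for
$\alpha>1$, $\{\pm1\}$ for $1/4<\alpha\le1$, and $\{\pm1,\pm\sqrt2\}$ for
$\alpha\le1/4$. For $p=2$ and $c_+c_->0$, this is exactly the set of poles of
$f$.

\begin{theorem}\label{t.llt}
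Let $p=2$ and assume \eqref{attr}. Suppose that $X_1$ has a bounded density
$g$ with $|x|^{1+\alpha}g(x)/\ell(|x|)\to c_\pm$ as $x\to\pm\infty$, where
$\ell$ is slowly varying. Then the $T_n$, $n\ge4$, have densities $f_n$ such
that
\[
\sup_{x\in\mathcal K}|f_n(x)-f(x)|\longrightarrow0
\]
for every compact set $\mathcal K\subset\R\setminus\Pi_\alpha$.
\end{theorem}

Here we condition on all but the three largest observations. Three summands
suffice for the sum and the sum of squares to have a bounded joint density, as
Beckedorf and Rohde showed in the proof of \cite[Proposition 4.2]{BR} for use
with Gaussian limits. Under heavy tails we also need the decay of this joint
density, and the thresholds $1$ and $1/4$ reappear there.

Our last result treats the models of \cite{DF}. Let $(P_j)$ have the
Poisson--Dirichlet law $\mathrm{PD}(\alpha,\theta)$ of \cite{PY}, and let
$Y=\sum_jP_j^p$. Spin glass weights correspond to $\theta=0$, random maps to
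$(0,1/2)$ and uniform stick breaking to $(0,1)$. For $\alpha=0$ and $p=2$, the
variable $Y$ is the homozygosity of the infinite alleles model.

\begin{theorem}\label{t.pd}
Let $0\le\alpha<1$, $\theta>-\alpha$ and $p>1$. Then $Y$ has a density $h$
that is real-analytic on $(0,\infty)\setminus\{k^{1-p}:k\ge1\}$. For every
$k\ge1$, the function $t\mapsto h(k^{1-p}-t)$ is of type
$(\gamma_k,b_k,\theta+k\alpha)$, where $\gamma_k=\theta+k\alpha+(k-3)/2$ and
\[
b_k=\frac{\Gamma(1+\theta)\prod_{j=1}^{k-1}(\theta+j\alpha)}
{(k-1)!\;\Gamma(1-\alpha)^k}
\Big(\frac{2\pi}{p-1}\Big)^{(k-1)/2}
\frac{k^{p(\gamma_k+1)-\theta-1/2}}{p^{\gamma_k+1}} .
\]
\end{theorem}

For $p=2$, the prediction of singularities at the points $1/k$ belongs to
\cite{DF}. Theorem \ref{t.pd} proves it for all parameters, excludes further
singular points, and gives the exact form of each singularity.

Section \ref{s.pre} collects the analytic tools. Theorem \ref{t.main} and
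Corollary \ref{c.shape} are proved in Section \ref{s.main}, Theorem
\ref{t.llt} in Section \ref{s.llt}, and Theorem \ref{t.pd} in Section
\ref{s.pd}. The appendix contains the proofs of two lemmas.

\section{Notation and preliminaries}\label{s.pre}

The letters $c$ and $C$ stand for positive constants whose values may change.
We write
\[
\sigma=\frac1p,\qquad \varphi_0=\frac\pi{2q},\qquad
\eta=\frac1{10}\min\Big\{\varphi_0,\frac\pi2-\varphi_0\Big\},\qquad
w=w(z)=(p-1)\Big(\frac zp\Big)^q.
\]
Powers of $z$ are computed with the value of $\arg z$ that is specified. For a
sufficiently large $R$, let
\[
\Sigma=\{|z|\ge R,\ |\arg z-\varphi_0|\le\eta\},\qquad
\Omega=\{|z|\ge R,\ \varphi_0+\eta/2\le\arg z\le\pi/2\}.
\]
On the central ray of $\Sigma$ we have $w=i|w|$. On $\Sigma\cap\Omega$ we have
$\Re w\le-c|w|$.

We write $h\approx d\,w^a$ if $h$ is holomorphic for large $|z|$ in a sector
slightly wider than $\Sigma$ and has there a uniform asymptotic expansion
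$w^a\sum_{\lambda\in\Lambda}d_\lambda w^{-\lambda}$ with $d_0=d$. Since
$z^{-p}$ is a multiple of $w^{-(p-1)}$, asymptotic series in $z^{-p}$ are of
this form. Such expansions can be multiplied and, if $d\ne0$, raised to real
powers. By Cauchy's estimates they can also be differentiated.

\begin{remark}\label{r.change}
Let $u$ and $v$ be holomorphic near $0$, with $u$ real on the real axis and
$u(0)>0$. Then $v(t)\Theta_s(tu(t))$ differs from $v(t)u(t)^s\Theta_s(t)$ by a
holomorphic function. Moreover, $t^j\Theta_s(t)$ is a multiple of
$\Theta_{s+j}(t)$, and $\Theta_s$ is of class $C^m$ if $s>m$. By Taylor's
formula, expansions of the form \eqref{type} are therefore preserved under the
substitution $t\mapsto tu(t)$ and multiplication by $v$. The leading
coefficient is multiplied by $v(0)u(0)^\gamma$.
\end{remark}

\subsection{Wright's function}

Fix $\delta\in(0,\pi/2)$ with $\sigma(\pi/2+\delta)<\pi/2$. Let $\mathcal H$
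be the contour that comes in along $\arg v=-\pi/2-\delta$, passes to the right
of $0$, and leaves along $\arg v=\pi/2+\delta$. For real $\beta$, Wright's
function is
\[
W_\beta(y)=\sum_{l\ge0}\frac{(-y)^l}{l!\,\Gamma(\beta-\sigma l)}
=\frac1{2\pi i}\int_{\mathcal H}e^{v-yv^\sigma}v^{-\beta}\,dv .
\]
It is entire. The integral representation, Fubini's theorem and Hankel's
formula for $1/\Gamma$ give
\begin{equation}\label{mellin}
|W_\beta(y)|\le Ce^{C|y|^q},\qquad
\int_0^\infty y^{s-1}W_\beta(y)\,dy=\frac{\Gamma(s)}{\Gamma(\beta+\sigma s)}
\quad(\Re s>0).
\end{equation}
We use Wright's saddle point expansion \cite[Theorem 1]{Wri}. There are
constants $A_j$ such that, as $|y|\to\infty$, uniformly in closed subsectors
of $|\arg y|<\min(3\varphi_0,\pi)$,
\begin{equation}\label{wright}
W_\beta(y)\sim\sqrt{\frac q{2\pi}}\,\Big(\frac yp\Big)^{q(1/2-\beta)}
e^{-w(y)}\Big(1+\sum_{j\ge1}A_jw(y)^{-j}\Big).
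\end{equation}

\subsection{Transforms of self-normalized sums}

For $b>0$, put
\[
F_b(z)=\int_0^\infty s^{b-1}e^{zs-s^p}\,ds,\qquad K_b=p\,W_{(b-1)\sigma}.
\]
With a finite measure $\mu$ on $\R$ we associate
\[
\Phi(z)=\int F_b(zx)\,\mu(dx)\quad(z\in i\R),\qquad
G(\zeta)=\int\frac{\mu(dx)}{\zeta-x}\quad(\Im\zeta<0).
\]
The bounded function $\Phi$ is explicit in our applications. The Stieltjes
transform $G$ controls the regularity: if $G$ continues holomorphically across
an interval, then $\mu$ has the real-analytic density $\pi^{-1}\Im G$ there.

\begin{lemma}\label{l.inv}
For $\zeta$ on the negative imaginary axis,
$G(\zeta)=\int_0^{i\infty}K_b(\zeta z)\Phi(z)\,dz$.
\end{lemma}

The second lemma splits the basic integral into an algebraic and an
exponential part.

\begin{lemma}\label{l.J}
Let $0\le\alpha<p$. The function
\[
J(z)=\int_0^\infty e^{zx}\big(1-e^{-x^p}\big)x^{-1-\alpha}\,dx,
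\qquad \pi/2<\arg z<3\pi/2,
\]
continues holomorphically to $\varphi_0<\arg z<2\pi-\varphi_0$. Uniformly in
closed subsectors,
\begin{equation}\label{watson}
J(z)\sim\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,\Gamma(pj-\alpha)\,
(e^{-i\pi}z)^{\alpha-pj}.
\end{equation}
On $\Sigma\cap\Omega$ we have $J=A-B$, where $A$ and $B$ are holomorphic in a
sector wider than $\Sigma$, the function $A$ has the expansion \eqref{watson}
there, and
\begin{equation}\label{B}
z^{-\alpha}e^{-w}B(z)\approx\sqrt{2\pi/p}\;q^{-\alpha}\,w^{-\alpha-1/2}.
\end{equation}
\end{lemma}

\section{Singularities of the limit densities of self-normalized sums}
\label{s.main}

The goal of this section is Theorem \ref{t.main}.

\paragraph{Structure of the proof.}
Proposition \ref{p.transfer} converts an expansion of $\Phi$ in powers of
$e^w$ into a description of $\mu$ on $(0,\infty)$. Proposition \ref{p.stable}
verifies its hypotheses for the law of $T$. We include there a weight
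$V^{-\theta}$, which is needed in Section \ref{s.pd}. The origin requires a
different argument, given in Proposition \ref{p.zero}.

\subsection{From exponential terms to singularities}

\begin{proposition}\label{p.transfer}
Assume that $\Phi$ continues from $\{it:t\ge R\}$ to a holomorphic function of
polynomial growth on $\Omega$. Let $\Phi_0,\Phi_1,\dots$ be holomorphic on
$\Sigma$, with $\Phi_0$ of polynomial growth and
\[
e^{-kw}\Phi_k\approx C_k\,w^{b\sigma-\gamma_k-3/2},\qquad \gamma_k>-1,\quad k\ge1.
\]
Assume that for every $N$ there is a constant $C$ such that
\begin{equation}\label{rem}
\Big|\Phi-\sum_{k=0}^N\Phi_k\Big|\le C|z|^C\,|e^{(N+1)w}|
\quad\text{on }\Sigma\cap\Omega .
\end{equation}
Then $\mu$ has a density on $(0,\infty)$ that is real-analytic off the points
$x_k$. If $\Phi_k=0$, the density is also real-analytic at $x_k$. If
$C_k\ne0$, it is of type $(\gamma_k,a,\omega)$ at $x_k$, where
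\begin{equation}\label{amp}
ae^{i\pi\omega}=p\sqrt{\frac q{2\pi}}\Big(\frac k{p-1}\Big)^{1/2-b\sigma}
q^{\gamma_k}\,k^{\sigma(\gamma_k+1)}\,C_k .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Rotation of the contour.} For $\varphi_0+\eta\le\varphi\le\pi/2$,
consider the path that runs from $0$ to $iR$, along the circle to
$Re^{i\varphi}$, and then radially to infinity. By \eqref{wright}, the
integral of $K_b(\zeta z)\Phi(z)$ over this path is holomorphic in the sector
$|\arg\zeta+\varphi|<\varphi_0$, which lies in the lower half-plane. By
Cauchy's theorem, the integrals for nearby values of $\varphi$ agree where
both are defined. Lemma \ref{l.inv} shows that each of them equals $G$.

Take $\varphi=\varphi_0+\eta$ and $z_0=Re^{i\varphi}$. For
$-2\eta<\arg\zeta<-\eta$ we obtain
\begin{equation}\label{split}
G=H_N+\sum_{k=0}^NG_k,\qquad
G_k(\zeta)=\int_{z_0}^{\infty e^{i\varphi}}K_b(\zeta z)\Phi_k(z)\,dz .
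\end{equation}
Here $H_N$ consists of the integral over the bounded part of the path and the
integral of the remainder in \eqref{rem}. By \eqref{mellin} and
$\Re w\le-c|w|$, it is holomorphic in the disc $|\zeta|^q<c(N+1)$, with $c$
independent of $N$. We choose $N$ so large that this disc contains the point
under consideration.

\emph{Continuation of $G_k$.} Let $-2\eta<\arg\zeta<\eta$. By \eqref{wright},
the integrand of $G_k$ is $O(|z|^C|e^{-\xi w}|)$ on $\Sigma$, where
$\xi=\zeta^q-k$. We may therefore turn the final ray to any direction
$\varphi'$ with $|\varphi'-\varphi_0|\le\eta$. The new integral converges when
$\Re(\xi e^{iq\varphi'})>0$, and these half-planes together cover
$-\pi-q\eta<\arg\xi<q\eta$. Hence $G_k$ continues holomorphically to
$-2\eta<\arg\zeta<0$ and across every positive $x$ with $x^q\ne k$. By
\eqref{split}, the same holds for $G$ at every positive point other than the
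$x_k$. Moreover, $G-G_k$ is holomorphic at $x_k$.

\emph{Expansion at $x_k$.} Let $\zeta$ be close to $x_k$ with $\Im\zeta<0$,
and use the ray $\varphi'=\varphi_0$. On it, $w=i|w|$ and $|e^{-\xi w}|\le1$.
Since $w'(y)=(y/p)^{q\sigma}$ and $w(\zeta z)=\zeta^qw(z)$, formula
\eqref{wright} gives, for every $M$,
\[
K_b(\zeta z)\Phi_k(z)\,dz=e^{-\xi w}w^{-\gamma_k-1}
\Big(\sum_{\lambda\in\Lambda,\ \lambda<M}v_\lambda(\zeta)w^{-\lambda}
+r(\zeta,w)\Big)\,dw .
\]
The functions $v_\lambda$ and $r(\cdot,w)$ are holomorphic in a disc around
$x_k$. We have $r=O(|w|^{-M})$ uniformly in that disc, and
\[
v_0(x_k)=p\sqrt{\frac q{2\pi}}\;k^\sigma\Big(\frac k{p-1}\Big)^{1/2-b\sigma}C_k .
\]
By Cauchy's estimates, the $\zeta$-derivatives of $r$ obey the same bound in a
smaller disc. If $M>m+1$, the contribution of $r$ thus has $m$ derivatives
that are continuous up to the real axis. For the other terms we use the series
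of the incomplete gamma function: for fixed $w_0\in i(0,\infty)$ and $s>-1$,
\[
\int_{w_0}^{i\infty}e^{-\xi w}w^{-s-1}\,dw
=\Theta_s(\xi)+\text{an entire function of }\xi,\qquad \Im\xi<0 .
\]
Now $\xi=qk^\sigma(\zeta-x_k)(1+O(\zeta-x_k))$. By Remark \ref{r.change}, the
function $G(\zeta)$ differs from
$\sum_{\gamma_k+\lambda\le m}d_\lambda\Theta_{\gamma_k+\lambda}(\zeta-x_k)$ by
a $C^m$ function on a closed lower half-disc. The $d_\lambda$ do not depend on
$m$, and $d_0$ is the right-hand side of \eqref{amp}.

Since $\gamma_k>-1$, we have $\mu(\{x_k\})=\lim_{y\downarrow0}(-iy)G(x_k-iy)=0$.
Taking imaginary parts on the real axis completes the proof.
\end{proof}

\subsection{The stable setting}

For $z\in i(0,\infty)$ and $\lambda\ge0$, the L\'evy--Khintchine formula for
$(S,V^p)$ reads $\E e^{zS-\lambda V^p}=e^{-\kappa(z,\lambda)}$, where
\begin{equation}\label{kappa}
\kappa(z,\lambda)=\psi(z)+\int e^{zx}\big(1-e^{-\lambda|x|^p}\big)\,\nu(dx),
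\qquad \psi(z)=e^{-i\pi\alpha\rho}z^\alpha .
\end{equation}
The variable $V^p$ is positive and $(\alpha/p)$-stable. Hence
$\E V^{-\theta}<\infty$ for all $\theta>-\alpha$.

\begin{proposition}\label{p.stable}
Let $\theta>-\alpha$ and $\mu(dx)=\E[V^{-\theta};T\in dx]$. Then $\mu$ has a
density on $(0,\infty)$ that is real-analytic off the points $x_k$, and on all
of $(0,\infty)$ if $c_+=0$. If $c_+>0$, its type at $x_k$ is
\[
\Big(\theta+k\alpha+\frac{k-3}2,\ \
\frac{\Gamma(k+\theta/\alpha)}{\alpha\,(k-1)!}\,c_+^kg_k,\ \
\rho(\theta+k\alpha)\Big).
\]
\end{proposition}

\begin{proof}
Take $b=p+\theta$, and put $\chi=\theta/\alpha$ and
\[
D(z)=\kappa(z,1)=\psi(z)+c_+J(z)+c_-J(e^{i\pi}z).
\]
For $t>0$ we have $\Re D(it)=\int(1-e^{-|x|^p}\cos tx)\,\nu(dx)>0$. The
scaling relation $\kappa(sz,s^p\lambda)=s^\alpha\kappa(z,\lambda)$ gives
$zD'(z)+p\,\partial_\lambda\kappa(z,1)=\alpha D(z)$. Substituting $s\to sV$ in
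$F_b$ and applying Fubini's theorem, we find
\begin{equation}\label{Phi}
\begin{split}
\Phi(z)&=\int_0^\infty s^{b-1}\,\E\big[V^pe^{szS-s^pV^p}\big]\,ds
=\partial_\lambda\kappa(z,1)\int_0^\infty s^{\theta+\alpha-1}e^{-s^\alpha D(z)}\,ds\\
&=\frac{\Gamma(1+\chi)}\alpha\,\frac{\partial_\lambda\kappa(z,1)}{D(z)^{1+\chi}}
=\sigma\,\Gamma(1+\chi)\Big(1-\frac{zD'(z)}{\alpha D(z)}\Big)D(z)^{-\chi}.
\end{split}
\end{equation}
By \eqref{watson}, $D/\psi\to1$ in a sector wider than $\Omega$. Thus $\Phi$
continues to $\Omega$ with polynomial growth. The relevant branch is
$D^{-\chi}=e^{i\pi\theta\rho}z^{-\theta}(D/\psi)^{-\chi}$.

On $\Sigma$, define
\[
D_0(z)=\psi(z)+c_+A(z)+c_-J(e^{i\pi}z),\qquad Q=c_+B/D_0 .
\]
By Lemma \ref{l.J}, we have $D_0/\psi\approx1$ and
\[
e^{-w}Q\approx c_+e^{i\pi\alpha\rho}\sqrt{2\pi/p}\;q^{-\alpha}w^{-\alpha-1/2}.
\]
On $\Sigma\cap\Omega$ we have $D=D_0(1-Q)$, with $|Q|\le1/2$ if $R$ is large.
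Insert this in \eqref{Phi} and expand in powers of $Q$. With
$(x)_k=x(x+1)\cdots(x+k-1)$, we obtain \eqref{rem} for
\[
\Phi_k=\sigma\,\Gamma(1+\chi)\,D_0^{-\chi}
\Big[\Big(1-\frac{zD_0'}{\alpha D_0}\Big)\frac{(\chi)_k}{k!}\,Q^k
+\frac{(1+\chi)_{k-1}}{\alpha\,(k-1)!}\,Q^{k-1}zQ'\Big],
\]
where the second summand is omitted for $k=0$.

If $c_+=0$, then $\Phi_k=0$ for all $k\ge1$. Otherwise $zQ'/Q\approx qw$, so
the second summand gives the leading term. We use $\sigma q=1/(p-1)$ and
$z=p(w/(p-1))^{1/q}$ to get
$e^{-kw}\Phi_k\approx C_kw^{1-\theta/q-k(\alpha+1/2)}$ with
\[
C_k=\frac{\Gamma(k+\chi)\,e^{i\pi\rho(\theta+k\alpha)}}{(p-1)\,\alpha\,(k-1)!}\;
\frac{(p-1)^{\theta/q}}{p^\theta}\,
\Big(c_+\sqrt{2\pi/p}\;q^{-\alpha}\Big)^k .
\]
Proposition \ref{p.transfer} therefore applies with
$\gamma_k=\theta+k\alpha+(k-3)/2>-1$. In \eqref{amp}, the powers of $2\pi$,
$p$, $q$ and $p-1$ combine to
\[
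q^{1+\gamma_k-\theta-k\alpha}\Big(\frac{2\pi}p\Big)^{(k-1)/2}
=\Big(\frac{2\pi}{p-1}\Big)^{(k-1)/2},
\]
and the power of $k$ is $\sigma(\gamma_k+1-\theta)-1/2$. Together these
factors equal $g_k$.
\end{proof}

\subsection{Analyticity at the origin}

\begin{proposition}\label{p.zero}
The Stieltjes transform $G$ of the law of $T$ continues holomorphically to a
neighbourhood of $0$.
\end{proposition}

\begin{proof}
We approximate $G$ very accurately by entire functions of controlled growth.
Take $\theta=0$ and $b=p$, and write $K=K_p$. By \eqref{Phi} and scaling,
\[
\Phi(it)=\frac{\lambda\,\partial_\lambda\kappa(i,\lambda)}
{\alpha\,\kappa(i,\lambda)},\qquad\lambda=t^{-p}.
\]
The jumps of sign $\pm$ contribute
$c_\pm\int_0^\infty e^{\pm ix}(1-e^{-\lambda x^p})x^{-1-\alpha}dx$ to
$\kappa(i,\lambda)$. Turn this integral to the ray $\arg x=\pm\pi/(4p)$. There
$\Re x^p\ge0$ and $|e^{\pm ix}|=e^{-c_0|x|}$, with $c_0=\sin(\pi/(4p))$.

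Fix $\varepsilon>0$ with $2\varepsilon^{p-1}\le c_0/2$. For a large integer
$L$, let $\kappa_L(\lambda)$ be the entire function obtained by restricting
both integrals to $|x|\le\varepsilon L^q$. For complex $\lambda$ with
$|\lambda|\le2L^{-p}$, we have $|\lambda x^p|\le c_0|x|/2$ in this range.
Hence $\kappa_L=\psi(i)+O(|\lambda|)$ and $\kappa_L'=O(1)$ in that disc,
uniformly in $L$. Since $|\psi(i)|=1$, Cauchy's estimates yield
\[
\frac{\lambda\kappa_L'(\lambda)}{\alpha\kappa_L(\lambda)}
=\sum_{j\ge1}e_{j,L}\lambda^j,\qquad |e_{j,L}|\le C\,2^{-j}L^{pj}.
\]
For real $\lambda>0$, the truncation changes $\kappa$ and
$\partial_\lambda\kappa$ by $O(e^{-cL^q})$. Consequently,
\begin{equation}\label{approx}
\Big|\Phi(it)-\sum_{j\ge1}e_{j,L}t^{-pj}\Big|\le C\,t^{-p}e^{-cL^q},
\qquad t\ge L .
\end{equation}

Write $K(y)=\sum_lk_ly^l$, where $k_l=p(-1)^l/(l!\,\Gamma(1-\sigma(l+1)))$.
For $y>0$ and $\Re s<1$, formula \eqref{mellin} gives
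\[
\int_L^\infty K(yt)\,t^{-s}\,dt=p\,y^{s-1}\frac{\Gamma(1-s)}{\Gamma(1-\sigma s)}
-\sum_{l\ge0}k_l\,y^l\,\frac{L^{l+1-s}}{l+1-s}.
\]
The left-hand side is entire in $s$, and we continue the identity to $s=pj$.
If $pj$ is not an integer, the first term vanishes there. If $pj=l+1$ is an
integer, then $k_l=0$ and the first term tends to
$\pm\Gamma(\sigma(l+1))y^l/l!$. For $l+1\ne pj$, the reflection formula and
$|\sin(\pi\sigma(l+1))|\le\pi\sigma|l+1-pj|$ give
$|k_l|/|l+1-pj|\le\Gamma(\sigma(l+1))/l!$. In all cases,
$y\mapsto\int_L^\infty K(yt)t^{-pj}dt$ extends to an entire function whose
modulus is at most
\[
L^{1-pj}\sum_{l\ge0}\frac{\Gamma(\sigma(l+1))}{l!}\,|Ly|^l
\le C\,L^{1-pj}e^{C|y|^qL^q}.
\]
It follows that
\[
E_L(y)=i\int_0^LK(yt)\Phi(it)\,dt
+i\sum_{j\ge1}e_{j,L}\int_L^\infty K(yt)\,t^{-pj}\,dt
\]
extends to an entire function with $|E_L(y)|\le CLe^{C|y|^qL^q}$. As $K$ is
bounded on $[0,\infty)$, Lemma \ref{l.inv} and \eqref{approx} show that
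$|G(-iy)-E_L(y)|\le Ce^{-cL^q}$ for all $y>0$.

Apply the two-constants theorem to $E_{L+1}-E_L$ in the disc $|y|<r$ slit
along $[0,r]$. On $|y|\le r/2$, the harmonic measure of the slit is at least
an absolute constant $c_1>0$. Therefore
\[
|E_{L+1}(y)-E_L(y)|\le CL\exp\big((Cr^q-c\,c_1)L^q\big),\qquad |y|\le r/2 .
\]
For small $r$ this bound is summable in $L$. The limit of the $E_L$ is then a
holomorphic continuation of $y\mapsto G(-iy)$ to $|y|<r/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

\begin{proof}[Proof of Theorem \ref{t.main}]
Proposition \ref{p.stable} with $\theta=0$ describes the law of $T$ on
$(0,\infty)$. Applied to $-T$, whose parameters are $(c_-,1-\rho)$, it
describes the law on $(-\infty,0)$. Proposition \ref{p.zero} covers a
neighbourhood of $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.shape}]
The exponents at $x_1,x_2,x_3,\dots$ are
$\alpha-1,\ 2\alpha-1/2,\ 3\alpha,\dots$. Positive exponents give continuity
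and negative exponents give poles. The exponent is zero only for
$(k,\alpha)=(1,1)$ and $(k,\alpha)=(2,1/4)$. In these cases the logarithm in
\eqref{lead} carries the factor $\sin(\pi\rho)$ or $\sin(\pi\rho/2)$,
respectively, which is positive when $c_+>0$. This proves (i).

Let $c_+c_->0$. If $\alpha\le1$, then $f$ has poles at both $\pm1$. If
$\alpha>1$, then $\Gamma(1-\alpha)<0$, while the two sines in \eqref{lead} for
$k=1$ are $\sin(\pi\alpha\rho)>0$ and $\sin(\pi\alpha(1-\rho))>0$. Since
$\alpha-1<1$, the continuous density $f$ has strict local maxima at both
$\pm1$. In either case $T$ is not unimodal. Weak limits of unimodal laws are
unimodal \cite[Theorem 1.1]{DJ}, and (ii) follows.

By \cite{CG}, a limit law in (iii) that has a density and is not standard
normal is the law of some $T$ with $p=2$ and $\alpha<2$. At least one of
$c_\pm$ is positive. Hence $f$ has a singularity of order $\alpha-1<1$ at $1$
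or at $-1$.
\end{proof}

\section{The local limit theorem for self-normalized sums under stable
attraction}\label{s.llt}

We now prove Theorem \ref{t.llt}, so $p=2$. Fix $\beta\in(0,\alpha)$ such that
$\beta>1$ if $\alpha>1$, and $\beta>1/4$ if $\alpha>1/4$.

\paragraph{Structure of the proof.}
Lemma \ref{l.three} bounds the density of $T_n$ when only three observations
are random, and shows that it depends continuously on the data. We apply it to
the three largest observations and then take expectations.

\subsection{The conditional setting}

For a measurable function $u\ge0$ on $\R$ and $s^2<3v$, put
\[
h_u(s,v)=\frac1{2\sqrt3}\int_0^{2\pi}\prod_{j=1}^3
u\Big(\frac s3+\sqrt{\tfrac23\big(v-\tfrac{s^2}3\big)}\,
\cos\big(\varphi+\tfrac{2\pi j}3\big)\Big)\,d\varphi ,
\]
and put $h_u=0$ otherwise. If $U_1,U_2,U_3$ are independent with density $u$,
cylindrical coordinates around the diagonal show that $h_u$ is the density of
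$(\sum U_j,\sum U_j^2)$. In particular
$h_u\le\pi\|u\|_\infty^3/\sqrt3$, which is the bound obtained in \cite{BR}.
The ratio $(s_0+\sum U_j)/(v_0+\sum U_j^2)^{1/2}$ then has the density
\begin{equation}\label{Qu}
\mathcal Q_u(x;s_0,v_0)=\int_0^\infty
h_u\big(x\sqrt{v+v_0}-s_0,\,v\big)\sqrt{v+v_0}\,dv .
\end{equation}

\begin{lemma}\label{l.three}
Let $\mathcal K\subset\R\setminus\Pi_\alpha$ be compact, and consider
functions with $0\le u(y)\le C_0(1+|y|)^{-1-\beta}$.
\begin{enumerate}
\item[(i)] For $x\in\mathcal K$, $s_0\in\R$ and $v_0\ge0$, we have
$\mathcal Q_u(x;s_0,v_0)\le C(1+|s_0|+\sqrt{v_0})^3$, where $C$ depends only
on $\mathcal K$, $\beta$ and $C_0$.
\item[(ii)] Let such functions $u_n$ converge locally uniformly on
$\R\setminus\{\pm1\}$ to a function $u$ that is continuous there. If
$(x_n,s_n,v_n)\to(x,s_0,v_0)$ with $x_n\in\mathcal K$ and $v_0>0$, then
$\mathcal Q_{u_n}(x_n;s_n,v_n)\to\mathcal Q_u(x;s_0,v_0)$.
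\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K'$ be a compact neighbourhood of $\mathcal K$ disjoint from
$\Pi_\alpha$. Write $r=\sqrt v$ and $\tau=s/r$. We first show that, for some
$\varepsilon>0$,
\begin{equation}\label{decay}
h_u(s,v)\le C\,r^{-3-\varepsilon}\qquad(r\ge1,\ \tau\in\mathcal K').
\end{equation}
The three arguments of $u$ in $h_u$ are $re_j(\varphi)$, where $\sum e_j^2=1$
and $\sum e_j=\tau$. Each $e_j$ is a shifted cosine, and
\[
(\partial_\varphi e_j)^2=\frac{2-\tau^2}3+\frac{2\tau}3e_j-e_j^2 .
\]
If $\tau$ stays away from $\pm\sqrt2$, the set $\{\varphi:|e_j|\le t\}$
therefore has measure $O(t)$. For $\tau$ near $\pm\sqrt2$, the amplitude of
the cosine is bounded below, and the measure is $O(\sqrt t)$. Accordingly,
\[
I=\sum_{j=1}^3\int_0^{2\pi}(1+r|e_j|)^{-1-\beta}\,d\varphi
\]
is $O(r^{-1})$ in the first case and $O(r^{-1/2})$ in the second.

One of the $|e_j|$ is always at least $1/\sqrt3$. If $\tau$ stays away from
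$\pm1$, two of them are bounded below. This gives three bounds:
\[
h_u(s,v)\le
\begin{cases}
Cr^{-2-2\beta}I\le Cr^{-3-2\beta},&\tau\text{ away from }\pm1,\pm\sqrt2,\\
Cr^{-2-2\beta}I\le Cr^{-5/2-2\beta},&\tau\text{ near }\pm\sqrt2,\\
Cr^{-1-\beta}I\le Cr^{-2-\beta},&\tau\text{ near }\pm1 .
\end{cases}
\]
The second line is needed only if $\alpha>1/4$, and the third only if
$\alpha>1$. The choice of $\beta$ yields \eqref{decay}.

In \eqref{Qu} we have $|\tau-x|\le(|x|\sqrt{v_0}+|s_0|)/r$. Let
$r_0=C(1+|s_0|+\sqrt{v_0})$ with $C$ large. For $r\ge r_0$ we then have
$\tau\in\mathcal K'$, and the integrand is at most $Cv^{-1-\varepsilon/2}$.
For $r<r_0$ it is at most $Cr_0$. This proves (i) and provides an integrable
majorant for (ii).

Since $v_0>0$, the equation $(x\sqrt{v+v_0}-s_0)^2=3v$ has only finitely many
solutions $v$. For every other $v$, either the integrands vanish eventually,
or the limiting circle has positive radius. In the latter case, none of its
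coordinates equals $\pm1$ for almost every $\varphi$. Dominated convergence,
first in $\varphi$ and then in $v$, proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t.llt}}

\begin{proof}
Write $\overline F(m)=\P(|X_1|>m)$ and
$u_m(y)=m\,g(my)\1_{|y|>1}/\overline F(m)$. We use the uniform convergence
theorem, Potter's bounds and Karamata's theorem \cite[Chapter 1]{BGT}. As
$m\to\infty$, the densities $u_m$ converge locally uniformly on
$\R\setminus\{\pm1\}$ to the normalized restriction $u_\infty$ of the density
of $\nu$ to $\{|y|>1\}$. Moreover, there is $m_0$ with
$\overline F(m_0)\le1/2$ such that, for $m\ge m_0$,
\begin{equation}\label{rv}
\begin{gathered}
u_m(y)\le C(1+|y|)^{-1-\beta},\qquad
\E[X_1^2;|X_1|\le m]\le Cm^2\overline F(m),\\
\big|\E[X_1;|X_1|\le m]\big|\le Cm\overline F(m).
\end{gathered}
\end{equation}
For the last bound, note that \eqref{attr} implies that
$n\E[X_1;|X_1|\le a_n]/a_n$ converges, that $n\overline F(a_n)$ has a positive
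limit, and that $a_{n+1}/a_n\to1$. Since $g$ is bounded, we also have
$g(y)\le C(1+|y|)^{-1-\beta}$.

Let $M'=\max_{4\le j\le n}|X_j|$. Selecting the three observations of largest
modulus shows that $T_n$ has the density
\[
f_n(x)=\binom n3\,\E\,\mathcal Q_{g\1_{|\cdot|>M'}}
\Big(x;\ \sum_{j=4}^nX_j,\ \sum_{j=4}^nX_j^2\Big).
\]
By Lemma \ref{l.three}(i), the event $\{M'\le m_0\}$ contributes at most
$Cn^6(1-\overline F(m_0))^{n-3}=o(1)$, uniformly on $\mathcal K$.

Let $M$ be the fourth largest of $|X_1|,\dots,|X_n|$. Remove the three
observations of largest modulus and divide the others by $M$. Denote their sum
by $S^*$ and their sum of squares by $Y^*\ge1$. After rescaling, we obtain
\begin{equation}\label{fn}
f_n(x)=\E\big[\mathcal Q_{u_M}(x;S^*,Y^*);\,M>m_0\big]+o(1)
\end{equation}
uniformly on $\mathcal K$.

Given $M>m_0$, we can write $S^*=\pm1+\sum\xi_j$ and $Y^*=1+\sum\xi_j^2$, with
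$n-4$ conditionally i.i.d.\ variables $|\xi_j|\le1$. Put $N=n\overline F(M)$.
By \eqref{rv}, both $n|\E[\xi_j\mid M]|$ and $n\E[\xi_j^2\mid M]$ are at most
$CN$. Hence
\[
\E\big[(S^*)^4+(Y^*)^2\bigm| M\big]\le C(1+N)^4 .
\]
The variable $\overline F(M)$ is the fourth smallest of $n$ independent
uniform variables, so $\E N^4$ is bounded in $n$. Also, $M\to\infty$ in
probability. It follows that $(S^*,Y^*)$ is tight and, by Lemma
\ref{l.three}(i), that the integrands in \eqref{fn} are uniformly integrable.

Every subsequence has a further subsequence along which $(S^*,Y^*)$ converges
in law, say to $(S^\circ,Y^\circ)$. Along it, Lemma \ref{l.three}(ii) and
Skorokhod's representation give
\[
f_n(x_n)\longrightarrow\widetilde f(x):=
\E\,\mathcal Q_{u_\infty}(x;S^\circ,Y^\circ)
\qquad\text{whenever }x_n\to x\notin\Pi_\alpha .
\]
Thus $\widetilde f$ is continuous and $f_n\to\widetilde f$ locally uniformly
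on $\R\setminus\Pi_\alpha$. The variables $T_n$ converge in law to $T$, and
$f$ is continuous on this set by Theorem \ref{t.main}. Therefore
$\widetilde f=f$ there, whichever subsequence was chosen.
\end{proof}

\section{Singularities of the densities of Poisson--Dirichlet power sums}
\label{s.pd}

For $\alpha>0$, Theorem \ref{t.pd} follows from Proposition \ref{p.stable} by
a change of measure. For $\alpha=0$ we apply Proposition \ref{p.transfer} to
the gamma process.

\begin{proof}[Proof of Theorem \ref{t.pd}]
Put $Z=Y^{-\sigma}$ and $\mu(dx)=x^\theta\,\P(Z\in dx)$. We claim that $\mu$
has a density on $(0,\infty)$ that is real-analytic off the $x_k$ and whose
type at $x_k$ is
\begin{equation}\label{claim}
\Big(\gamma_k,\ \
\frac{\Gamma(1+\theta)\prod_{j=1}^{k-1}(\theta+j\alpha)}
{(k-1)!\,\Gamma(1-\alpha)^k}\,g_k,\ \ \theta+k\alpha\Big).
\end{equation}

\emph{The case $\alpha>0$.} Take $\rho=1$, so that
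$c_+=\alpha/\Gamma(1-\alpha)$. Under the measure with density
$S^{-\theta}/\E S^{-\theta}$, the ranked jumps divided by $S$ have the law
$\mathrm{PD}(\alpha,\theta)$; see \cite[Proposition 14]{PY}. Here
$\E S^{-\theta}=\Gamma(1+\theta/\alpha)/\Gamma(1+\theta)$. In this
representation $Z=T$, and hence
$\mu(dx)=\E[V^{-\theta};T\in dx]/\E S^{-\theta}$. Proposition \ref{p.stable}
gives \eqref{claim}.

\emph{The case $\alpha=0$.} Let $(\Delta_j)$ be the ranked points of a Poisson
process with intensity $\theta e^{-x}dx/x$. Their sum has the
$\mathrm{Gamma}(\theta)$ law and is independent of the normalized points,
which have the law $\mathrm{PD}(0,\theta)$. For $y>0$, we compute
$\E\exp(-y^{-p}\sum\Delta_j^p)$ once from the Poisson formula and once from
this independence. With $J$ taken at $\alpha=0$, the result is
\[
e^{-\theta J(-y)}=\frac{y^\theta}{\Gamma(\theta)}\,
\E\big[Z^\theta F_\theta(-yZ)\big].
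\]
As $y\downarrow0$ we have $J(-y)=-\log y+O(1)$, so $\mu$ is finite by monotone
convergence. Take $b=\theta$. Analytic continuation through the left
half-plane gives
\[
\Phi(z)=\Gamma(\theta)\,e^{i\pi\theta}z^{-\theta}e^{-\theta J(z)},
\qquad z\in i(0,\infty).
\]
By Lemma \ref{l.J}, Proposition \ref{p.transfer} applies with
$\Phi_k=\Gamma(\theta)e^{i\pi\theta}z^{-\theta}e^{-\theta A}(\theta B)^k/k!$.
We have $e^{-kw}\Phi_k\approx C_kw^{-\theta/q-k/2}$, where
\[
C_k=\frac{\Gamma(\theta)\,\theta^k}{k!}\,e^{i\pi\theta}\,
\frac{(p-1)^{\theta/q}}{p^\theta}\Big(\frac{2\pi}p\Big)^{k/2}.
\]
Thus $\gamma_k=\theta+(k-3)/2$, and \eqref{amp} equals
$e^{i\pi\theta}\Gamma(1+\theta)\theta^{k-1}g_k/(k-1)!$. This is \eqref{claim}.

It remains to pass from $Z$ to $Y$. The point $y=k^{1-p}-t$ corresponds to
$y^{-\sigma}=x_k+\sigma k^{p-\sigma}t+O(t^2)$. By Remark \ref{r.change}, the
change of variables and the removal of the weight $x^\theta$ preserve the
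first and third entries of \eqref{claim}. They multiply the second entry by
$x_k^{-\theta}(\sigma k^{p-\sigma})^{\gamma_k+1}$, which gives $b_k$.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{l.inv}]
We have $|F_b(z)|\le C\exp(C(\Re z)_+^q)$, and $|K_b(y)|\le Ce^{-cy^q}$ for
$y\ge0$. Hence $\xi\mapsto\int_0^\infty K_b(y)F_b(\xi y)\,dy$ is holomorphic
in a half-plane $\Re\xi<c$. By \eqref{mellin}, its $j$-th Taylor coefficient
at $0$ is
\[
\frac{\sigma\,\Gamma(\sigma(b+j))}{j!}\cdot
\frac{p\,j!}{\Gamma(\sigma(b+j))}=1 .
\]
The function therefore equals $1/(1-\xi)$, in particular for all imaginary
$\xi$. Put $\xi=x/\zeta$, integrate with respect to $\mu$, and substitute
$y=\zeta z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.J}]
The path of integration may be turned to any ray $\arg x=\vartheta$ with
$|\vartheta|<\pi\sigma/2$. The new integral converges for
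$\pi/2<\arg z+\vartheta<3\pi/2$. Since $\pi/2-\pi\sigma/2=\varphi_0$, this
gives the continuation. On these rays $\Re x^p\ge0$, so the Taylor remainders
of $1-e^{-x^p}$ are bounded by the modulus of the next term. Termwise
integration proves \eqref{watson}.

Define
\[
A(z)=e^{-2\pi i\alpha\sigma}J(e^{2\pi i\sigma}z),\qquad
B(z)=-2\pi i\sigma\,e^{-i\pi\alpha\sigma}\,W_{1+\alpha\sigma}(e^{-i\pi/q}z).
\]
The function $A$ is holomorphic for
$\varphi_0-2\pi\sigma<\arg z<3\varphi_0$, a sector wider than $\Sigma$. The
rotation and the prefactor leave every term of \eqref{watson} unchanged, so
$A$ has the same expansion as $J$.

To prove $J=A-B$, it suffices to consider $z=e^{i\pi/q}y$ with $y>0$. In
$J(z)$, integrate along $\arg x=\sigma(\pi/2-\delta)$ and substitute
$x=e^{i\pi\sigma}v^\sigma$. In $J(e^{2\pi i\sigma}z)$, integrate along
$\arg x=-\sigma(\pi/2-\delta)$ and substitute $x=e^{-i\pi\sigma}v^\sigma$.
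Then $J(z)$ and $A(z)$ become the integrals of
\[
\sigma e^{-i\pi\alpha\sigma}\,e^{-yv^\sigma}(1-e^v)\,v^{-1-\alpha\sigma}
\]
from $0$ to infinity along $\arg v=-\pi/2-\delta$ and $\arg v=\pi/2+\delta$,
respectively. This function is $O(|v|^{-\alpha\sigma})$ at $0$, and
$\alpha\sigma<1$. Hence $A-J$ is its integral over $\mathcal H$. The part
without $e^v$ integrates to zero, as one sees by closing $\mathcal H$ to the
right. The remaining part is $B(z)$.

Finally, let $\arg z$ be near $\varphi_0$ and put $u=(z/p)^q$. Then
$\arg(e^{-i\pi/q}z)$ is near $-\varphi_0$, and $w(e^{-i\pi/q}z)=-w(z)$. By
\eqref{wright},
\[
B(z)\sim\sigma\sqrt{2\pi q}\;u^{-1/2-\alpha\sigma}e^{w}
\Big(1+\sum_{j\ge1}A_j(-w)^{-j}\Big).
\]
Since $u=w/(p-1)$ and $zu^\sigma=qw$, this is \eqref{B}.
\end{proof}

\end{document}
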